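# Hurwitz spaces and Belyi's theorem in higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the source maps of Hurwitz spaces are universal. Every scheme of finite type over $\overline{\mathbb Q}$ is Zariski locally a fiber product of two Hurwitz spaces, and the fiber product is transverse when the scheme is smooth. This gives a Belyi theorem in every dimension, and Murphy's law for maps from a fixed curve with prescribed ramification. Every subvariety of $\mathcal M_{g,n}$ arises from a single point through a Hurwitz correspondence. We do not decide whether one Hurwitz space suffices, but we prove the tropical form of that statement: a tropical curve whose edge lengths have rational rank $r$ needs exactly $r+3$ branch points.

## 1. Introduction

The aim of this paper is to determine how much algebraic geometry is encoded by Hurwitz spaces. Such a space has a branch map and a source map, and Cavalieri, Markwig and Ranganathan [CMR] showed that both are compatible with tropicalization. The branch map is étale, and its degree is a Hurwitz number. We show that the source map is as complicated as possible. Its fibers realize all schemes locally, and its tropicalization realizes all rational cones after subdivision.

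### 1.1. Results

Throughout, $k$ is $\overline{\mathbb Q}$ or $\mathbb C$, and varieties are irreducible. A *Hurwitz space* $\mathcal H$ parametrizes covers of a rational curve with fixed discrete data and $b$ moving branch points. It has dimension $b-3$. Its source map $src:\mathcal H\to\mathcal M_{g,n}$ remembers the covering curve and $n$ chosen preimages of branch points. Section 3 has the precise conventions.

Our main result characterizes the varieties defined over number fields.

**Theorem 1.** *Let $X$ be a scheme of finite type over $\overline{\mathbb Q}$ and let $x$ be a closed point. There are Hurwitz spaces $\mathcal H$ and $\mathcal H'$, with source maps to some $\mathcal M_{0,N}$, such that*
$$\mathcal H\times_{\mathcal M_{0,N}}\mathcal H'$$
*is isomorphic to a Zariski open neighborhood of $x$. If $X$ is smooth at $x$, the two source maps can be taken to be transverse.*

*Consequently, a complex variety is birational to one defined over $\overline{\mathbb Q}$ if and only if it is birational to a transverse fiber product of two Hurwitz spaces.*

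In the proof, $\mathcal H$ parametrizes polynomials whose finite ramification indices are at most $3$, and $\mathcal H'$ is a single Belyi map.

There is a version for families of curves. A *Hurwitz correspondence* is a Hurwitz space of covers $D_1\sqcup D_2\to\mathbb P^1$, together with its two source maps.

**Theorem 2.** *Let $Z\subset\mathcal M_{g,n}$ be a closed subvariety over $k$. There are a Hurwitz correspondence*
$$\mathcal M_{0,N}\longleftarrow\widetilde{\mathcal H}\longrightarrow\mathcal M_{g,n}$$
*and a point $\zeta\in\mathcal M_{0,N}(k)$ with the following property. The fiber $\widetilde{\mathcal H}_\zeta$ is smooth of dimension $\dim Z$, and $Z$ is the closure of the image of one of its connected components.*

The description can also be made global and purely numerical. Let $m:\mathbb Z[i]\to\mathbb Z$ be finitely supported and invariant under complex conjugation, and let $e\geq1$. Define a $\mathbb Q$-scheme by
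$$V(m,e)=\Big\{P\text{ monic of degree }e\ :\ P(z)^2\prod_{\beta\in\mathbb Z[i]}(z-\beta)^{m(\beta)}\,dz\ \text{ has no residues}\Big\}.$$
Integrating the differential gives a rational function. So $V(m,e)$ is a space of rational functions with ramification imposed at Gaussian integers and odd ramification indices at all other finite points.

**Theorem 3.** *Every affine scheme of finite type over $\mathbb Q$ is isomorphic to some $V(m,e)$.*

On the tropical side no fiber product is needed.

**Theorem 4.** *(a) Let $\sigma$ be an $r$-dimensional rational polyhedral cone inside a cone of $\mathcal M^{trop}_{g,n}$. Then $\sigma$ is a finite union of images, under $src^{trop}$, of maximal cones of $r$-dimensional tropical Hurwitz spaces.*

*(b) Suppose that the edge lengths of $\Gamma\in\mathcal M^{trop}_{g,n}$ span a $\mathbb Q$-vector space of dimension $r$. The least number of branch points of a Hurwitz space with $\Gamma\in src^{trop}(\mathcal H^{trop})$ is $r+3$.*

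### 1.2. Context and motivation

Belyi's theorem [Be1] says that every point of $\mathcal M_{g,n}(\overline{\mathbb Q})$ is the image of a zero-dimensional Hurwitz space. Diaz, Donagi and Harbater [DDH] deduced that every curve over $\overline{\mathbb Q}$ is birational to a Hurwitz space. These results suggest two questions.

- (A) Is every variety over $\overline{\mathbb Q}$ birational to a Hurwitz space?
- (B) Is every subvariety of $\mathcal M_{g,n}$ over $\overline{\mathbb Q}$ the closure of the image of a Hurwitz space of the same dimension?

Question (A), stated for finite étale covers of moduli spaces of curves, was studied for surfaces by Braungardt [Br], following Grothendieck's *Esquisse* [Gr]. Question (B) asks for Belyi's theorem over function fields, with $r+3$ branch points in transcendence degree $r$. It is in the spirit of the dominating classes of Bogomolov and Tschinkel [BT].

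**We do not answer (A) or (B).** Theorems 1 and 2 prove them once a single fiber product with a Belyi map is allowed. Theorem 4 proves the tropical form of (B), one cone at a time.

Earlier criteria for definability over $\overline{\mathbb Q}$ in higher dimension include those of Paranjape [Pa] and González-Diez [GD] for surfaces, and of Javanpeykar [Ja] for complete intersections of general type. They use rigid branch divisors or Lefschetz pencils. Easton and Vakil [EV] proved a different analogue, about the Galois action on components of moduli of surfaces. Theorem 1 holds in all dimensions, allows singularities, and uses only branched covers of the line.

Our model for universality is the work of Mnëv [Mn] and Vakil [Va], although the proofs here do not use Mnëv's theorem. Hurwitz spaces are smooth. Moreover, pencils on $\mathbb P^1$ with ramification imposed at fixed points always form a space of the expected dimension [EH]. We find that this good behavior disappears completely when one adds moving triple points and requires fixed points to share a fiber.

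Several ingredients are borrowed. The reduction to quadratic equations is classical. Our weight polynomial is built as in Rodrigues' formula. The choice of integer exponents to control a logarithmic derivative follows Belyi's second proof [Be2]. Completing a map of graphs to a cover by adding tails is the modification technique of [ABBR].

## 2. Combinatorial constructions

### 2.1. Linear conditions on squares

In this subsection $K$ is a field of characteristic zero, and $K[z]_{\le d}$ denotes the polynomials of degree at most $d$.

Suppose that $X\subset\mathbb A^s$ is defined by $c$ equations. Replacing a product $uv$ by a new variable $w$, and imposing $w=uv$, does not change $X$. By repeating this, we present $X$ in some $\mathbb A^\ell$ by $q$ equations of degree at most two, with $\ell-q=s-c$.

**Lemma 5.** *Let $X\subset\mathbb A^\ell$, with $\ell\ge1$, be defined by $q$ equations of degree at most two in $x_0,\dots,x_{\ell-1}$. Put $e=2^\ell$ and $p=e-\ell+q$, and set*
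$$P_x=z^e+\sum_{a=0}^{\ell-1}x_a z^{2^a-1}.$$

1. *Every polynomial of degree at most two in $x$ equals $\varphi(P_x^2)$ for some linear functional $\varphi$ on $K[z]_{\le 2e}$.*
2. *There are linear functionals $\varphi_1,\dots,\varphi_p$ such that $x\mapsto P_x$ is an isomorphism of schemes*
$$X\cong\{P\text{ monic of degree }e:\ \varphi_1(P^2)=\dots=\varphi_p(P^2)=0\}.$$

*Proof.* We have
$$P_x^2=z^{2e}+2\sum_a x_az^{e+2^a-1}+\sum_{a,b}x_ax_bz^{2^a+2^b-2}.$$
The numbers $2^a+2^b-2$ with $a\le b$ are distinct and less than $e$. So each monomial of degree at most two in $x$ is a nonzero multiple of a coefficient of $P_x^2$. This proves (1).

Write $P=z^e+\sum_{j<e}u_jz^j$. For $0\le j<e$, the coefficient of $z^{e+j}$ in $P^2$ is
$$s_j=2u_j+\sum_{\substack{a+b=e+j\\ j<a,b<e}}u_au_b.$$
By descending induction, the $s_j$ with $j\ge e/2$ generate the same ideal as the $u_j$ with $j\ge e/2$. Modulo this ideal, $s_j=2u_j$ for every $j$. Hence the $e-\ell$ equations $s_j=0$, for $j\notin\{2^a-1:0\le a<\ell\}$, cut out the affine space $\{P_x\}$ as a scheme. By (1), the $q$ equations of $X$ are further linear conditions on $P^2$. ∎

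### 2.2. Polynomials with Gaussian roots

**Lemma 6.** *Let $a_1,\dots,a_p\in\mathbb Q$ be distinct and let $d\geq1$. Let $u_1,\dots,u_p\in\mathbb Q[z]$ satisfy $u_j(a_j)\neq0$. There is a monic $W\in\mathbb Q[z]$, with all roots in $\mathbb Q(i)$, such that for every $j$*
$$W\equiv c_ju_j \pmod{(z-a_j)^{d+1}}\qquad\text{for some }c_j\in\mathbb Q^\times.$$

*Proof.* Let $A=\bigoplus_j\mathbb Q[z]/(z-a_j)^d$. It suffices to find $W$, nonzero at the $a_j$, such that $W'/W$ has image $(u_j'/u_j)_j$ in $A$. For $\beta\in\mathbb Q(i)\setminus\{a_1,\dots,a_p\}$ put
$$v(\beta)=\frac1{z-\beta}+\frac1{z-\bar\beta}\in A.$$
This is the logarithmic derivative of $(z-\beta)(z-\bar\beta)$. So it suffices to show that the additive monoid $M$ generated by the $v(\beta)$ is all of $A$.

Let $\lambda$ be a nonzero $\mathbb Q$-linear map from $A$ to a completion of $\mathbb Q$. Write $\lambda_{jl}$ for its value on $(z-a_j)^l$ in the $j$th summand, and set
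$$\rho_\lambda(y)=-\sum_{j=1}^p\sum_{l=0}^{d-1}\frac{\lambda_{jl}}{(y-a_j)^{l+1}}.$$
This rational function has a pole at some $a_j$. Expanding $1/(z-\beta)$ at each $a_j$ gives $\lambda(v(\beta))=\rho_\lambda(\beta)+\rho_\lambda(\bar\beta)$.

*The real place.* If $\lambda$ is real, then $\lambda(v(\beta))=2\operatorname{Re}\rho_\lambda(\beta)$. This is negative on a nonempty open subset of $\mathbb C$, hence for some $\beta\in\mathbb Q(i)$. So $M$ lies in no closed half-space through the origin, and it generates $A\otimes\mathbb R$ as a convex cone.

By Carathéodory's theorem, each $\alpha\in A$ is a nonnegative combination of linearly independent elements of $M$. The coefficients are then rational, so a positive multiple of $\alpha$ lies in $M$. If $\alpha\in M$ and $-t\alpha\in M$ with $t\geq1$, then $-\alpha=-t\alpha+(t-1)\alpha\in M$. Thus $M$ is a subgroup and $A/M$ is torsion. In particular $M$ contains a lattice $L$ of full rank.

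*The finite places.* Suppose that $M\ne A$. Then for some prime $\pi$ there is a nonzero homomorphism $A/M\to\mathbb Q_\pi/\mathbb Z_\pi$. Since $\operatorname{Hom}(A/L,\mathbb Q_\pi/\mathbb Z_\pi)=\operatorname{Hom}(L,\mathbb Z_\pi)$, it is induced by a nonzero linear map $\lambda:A\to\mathbb Q_\pi$ with $\lambda(M)\subset\mathbb Z_\pi$. For rational $\beta$ we have $\lambda(v(\beta))=2\rho_\lambda(\beta)$. This is unbounded as $\beta$ approaches a pole $\pi$-adically, a contradiction. ∎

### 2.3. Nested cones

Let $E$ be a finite set. Call a cone in $\mathbb R^E_{\ge0}$ *nested* if it is spanned by linearly independent rational vectors $w_1,\dots,w_r$ with
$$\operatorname{supp}w_1\supseteq\dots\supseteq\operatorname{supp}w_r.$$

**Lemma 7.** *Every $r$-dimensional rational polyhedral cone in $\mathbb R^E_{\geq0}$ is a finite union of $r$-dimensional nested cones.*

*Proof.* Take the barycentric subdivision. A maximal cone is spanned by relative interior vectors of the faces in a flag. The support of such a vector contains the support of every vector in its face. ∎

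## 3. Classical and tropical Hurwitz spaces

### 3.1. Hurwitz spaces and source maps

A *Hurwitz cover* is a finite map $f:D\to T$ of smooth projective curves, with $T$ rational, together with $b\ge3$ distinct points of $T$ outside which $f$ is étale. We call these the branch points, and we allow their profiles to be trivial. The curve $D$ is connected, except in a Hurwitz correspondence. In a family, $f$ must have the form $u\mapsto u^a$ étale locally along each preimage of a branch point.

The discrete data consist of the degree, the profiles, labels on some branch points, and labels on some of their preimages. A *Hurwitz space* is a union of connected components of the resulting moduli stack. It is smooth of dimension $b-3$, étale over the moduli stack of its branch points, and defined over $\overline{\mathbb Q}$. Labelling everything gives the spaces $\mathcal H_{g\to0,d}(\vec\mu)$ of [CMR]. The others are obtained by forgetting labels.

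A choice of $n$ labelled preimages, with $2g-2+n>0$, defines $src:\mathcal H\to\mathcal M_{g,n}$. We write $\mathcal H_\zeta$ for its fiber over $\zeta$.

We use Belyi's theorem in the following form [Be1]. *If $C$ is a smooth projective curve over $\overline{\mathbb Q}$ and $S\subset C(\overline{\mathbb Q})$ is finite, there is a nonconstant map $C\to\mathbb P^1$ that is unramified outside $\{0,1,\infty\}$ and sends $S$ into this set.* Composing with $4(z^2-z+1)^3/\big(27z^2(1-z)^2\big)$, we may arrange that $S$ maps to $\infty$.

### 3.2. Admissible covers and their cones

An admissible cover is a finite map of nodal curves $D\to T$, with $T$ stable and pointed, satisfying three conditions:

- it is étale away from the marked points and nodes of $T$;
- the nodes of $D$ are exactly the preimages of the nodes of $T$;
- the two branches at each node of $D$ have the same ramification index.

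Every admissible cover is a limit of Hurwitz covers, and these limits form a compactification $\overline{\mathcal H}$ [HM, ACV].

Following [CMR], the combinatorial type of an admissible cover gives a cone of the tropical Hurwitz space $\mathcal H^{trop}$. Its coordinates are the edge lengths of the dual tree of $T$. An edge of index $a$ over an edge of length $t$ has length $t/a$.

The map $src^{trop}:\mathcal H^{trop}\to\mathcal M^{trop}_{g,n}$ takes the resulting metric dual graph of $D$, forgets all but the $n$ chosen legs, and stabilizes. Stabilizing removes rational tails and adds lengths along chains. By [CMR] and the compatibility of forgetful maps in [ACP], this is the tropicalization of $src$.

## 4. The fibers of the source map

### 4.1. A universal family of polynomials

Theorems 1 and 2 both follow from the next statement.

**Proposition 8.** *Let $X\subset\mathbb A^s_k$ be defined by $c$ equations, and let $x\in X(k)$. Let $t_1,\dots,t_\delta$, with $\delta\geq0$, be regular functions on $X$ whose values at $x$ are distinct and nonzero. There are a Hurwitz space $\mathcal H$, a source map to $\mathcal M_{0,N}$, and a point $\zeta\in\mathcal M_{0,N}(k)$ such that:*

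1. *$\mathcal H_\zeta$ is isomorphic to an open neighborhood of $x$ in $X$;*
2. *$\dim\mathcal H-\dim\mathcal M_{0,N}=s-c$;*
3. *on $\mathcal H_\zeta$, in a suitable coordinate on the target, $\infty,0,t_1,\dots,t_\delta$ are labelled branch points.*

*The integer $N$ may be taken to be any sufficiently large number.*

*Proof.* **Step 1: the equations.** Adjoin the $t_j$ as new variables and reduce to equations of degree at most two, as in Section 2.1. Translate so that all coordinates vanish at $x$. Then adjoin one more variable $x_0$, with the equation $x_0=1$. None of these operations changes the number of variables minus the number of equations.

Lemma 5 identifies $X$ with the scheme of monic polynomials $P$ of degree $e$ satisfying
$$\varphi_1(P^2)=\dots=\varphi_p(P^2)=0,\qquad\text{where } e-p=s-c.$$
It also gives functionals $\varphi_{p+1},\dots,\varphi_{p+\delta}$ with $\varphi_{p+j}(P^2)=t_j$ on $X$. The point $x$ corresponds to $P_0=z^e+1$. This polynomial is squarefree and has no root in $J=\{0,1,\dots,p+\delta\}$.

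**Step 2: functionals as values of a polynomial.** For $F\in k[z]_{\le2e}$ and any polynomial $G$, set
$$\Lambda(F,G)=\sum_{l=0}^{2e}(-1)^lF^{(l)}G^{(2e-l)}.$$
Its derivative telescopes:
$$\Lambda(F,G)'=F\,G^{(2e+1)}.\tag{1}$$
For fixed $j$, the functionals $F\mapsto F^{(l)}(j)$ with $0\le l\le 2e$ form a basis of the dual of $k[z]_{\le2e}$. Hence there are unique $2e$-jets of $G$ at the points of $J$ for which
$$\Lambda(F,G)(0)=0,\qquad\Lambda(F,G)(j)=\varphi_j(F)\quad(1\le j\le p+\delta)\tag{2}$$
holds for all $F$.

Fix $\nu\ge(2e+1)(|J|+2)$. Let $\mathcal G$ be the affine space of polynomials of degree at most $\nu+2e+1$ with these jets. It is nonempty by Hermite interpolation. Its tangent vectors are the polynomials $G_1$ within the same degree bound that vanish to order at least $2e+1$ on $J$.

For $G\in\mathcal G$ put $W=G^{(2e+1)}$ and $f_P=\Lambda(P^2,G)$. Then
$$f_P'=P^2W,\qquad f_P(0)=0,\qquad f_P(j)=\varphi_j(P^2).\tag{3}$$

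**Step 3: general position.** We claim that a general $G\in\mathcal G$ has two properties.

- (i) $W$ is squarefree of degree $\nu$, and it does not vanish on $J$ or at any root of $P_0$.
- (ii) The values of $f_{P_0}$ at the $e+\nu$ roots of $P_0W$ are distinct, and none of them lies in $f_{P_0}(J)$.

Together these are Zariski open conditions defined over $k$. So it is enough to satisfy them over $\mathbb C$.

For each $y\in\mathbb C$, Hermite interpolation gives a tangent vector $G_1$ with $G_1^{(2e+1)}(y)\ne0$. This includes $y\in J$, where only the derivatives of order at most $2e$ are fixed. Thus $W(y)=0$ defines a hyperplane in $\mathcal G$. The incidence variety $\{(G,y):W(y)=0\}$ is an affine bundle over the $y$-line, hence smooth. By generic smoothness, $W$ is squarefree for general $G$. The top coefficient of $G$ is also nonconstant on $\mathcal G$. This proves (i).

Near a point where (i) holds, the roots of $P_0W$ are holomorphic functions of $G$. Let $y$ be one of these roots, and let $y'$ be another root or a point of $J$. The function $f_{P_0}'$ vanishes at the roots, and the points of $J$ do not move. So the derivative of $f_{P_0}(y)-f_{P_0}(y')$ in the direction $G_1$ is
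$$\Lambda(P_0^2,G_1)(y)-\Lambda(P_0^2,G_1)(y').$$
Choose $G_1$ vanishing to order $2e+1$ on $J\cup\{y'\}$, with $G_1\equiv1$ modulo $(z-y)^{2e+1}$. Our bound on $\nu$ allows this. The derivative is then $(2e)!$, which is nonzero. Hence none of these finitely many differences vanishes identically, and (ii) follows.

Fix $G\in\mathcal G(k)$ satisfying (i) and (ii).

**Step 4: the Hurwitz space.** Let $\mathcal H$ parametrize genus zero covers of degree $2e+\nu+1$ with the following branch points.

| Number | Profile | Labelled | Labelled preimages of each |
|---|---|---|---|
| $1$ | totally ramified | yes | the unique preimage |
| $1$ | trivial | yes | $p+1$ preimages |
| $\delta$ | trivial | yes | one preimage |
| $\nu$ | $(2,1,\dots,1)$ | yes | the ramification point |
| $e$ | $(3,1,\dots,1)$ | no | none |

There are $b=2+\delta+\nu+e$ branch points and $N=2+\delta+\nu+p$ labelled preimages. So $b-N=e-p=s-c$, which is assertion (2) of the proposition. Let $\zeta\in\mathcal M_{0,N}(k)$ be $\mathbb P^1$ marked at $\infty$, at the points of $J$, and at the roots of $W$, in this order.

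**Step 5: the fiber.** Let $X^\circ\subset X$ be the open subscheme on which

- $PW$ is squarefree, and
- the values of $f_P$ at the roots of $PW$, together with $0,t_1,\dots,t_\delta$, are distinct.

It contains $x$ by Step 3. We identify it with $\mathcal H_\zeta$ as a functor.

An $S$-point of $\mathcal H_\zeta$ is a family of covers $f$ whose source is the constant marked curve $\zeta\times S$. Put the first two branch points at $\infty$ and $0$. Then, locally on $S$, the map $f$ is a polynomial with $f(0)=0$, well defined up to a unit.

Its points of index three form a divisor of degree $e$ that is étale over $S$. Let $P$ be the monic equation of this divisor. Comparing ramification divisors shows that $f'$ is a unit times $P^2W$. There is a unique scaling with $f'=P^2W$, and then $f=f_P$. The points $0,\dots,p$ lie in one fiber, so (3) gives $\varphi_j(P^2)=0$ for $j\le p$. The branch points are distinct, so $P\in X^\circ(S)$.

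Conversely, let $P\in X^\circ(S)$. By (3), and because we are in characteristic zero, $f_P$ is a family of Hurwitz covers of the stated type. The two constructions are inverse, which proves assertion (1). Assertion (3) holds because $f_P(p+j)=t_j$. ∎

### 4.2. Proof of Theorem 1

Replace $X$ by an affine neighborhood of $x$, and apply Proposition 8 with $k=\overline{\mathbb Q}$ and $\delta=0$. By Belyi's theorem, the marked curve $\zeta$ has a map to $\mathbb P^1$ that is branched only over $0,1,\infty$ and sends all markings into this set. This marked cover has no automorphisms. It is therefore a Hurwitz space $\mathcal H'=\operatorname{Spec}\overline{\mathbb Q}$ with image $\zeta$, and
$$\mathcal H\times_{\mathcal M_{0,N}}\mathcal H'=\mathcal H_\zeta\cong X^\circ.$$

Suppose that $X$ is smooth of dimension $r$ at $x$. Choose the affine neighborhood to be a smooth complete intersection, so that $s-c=r$. The kernel of the differential of $src$ is the tangent space of the fiber. Along $\mathcal H_\zeta$ it has dimension $r=\dim\mathcal H-\dim\mathcal M_{0,N}$. Both spaces are smooth, so the differential is surjective. This is transversality.

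The last assertion follows, since Hurwitz spaces and their source maps are defined over $\overline{\mathbb Q}$. ∎

### 4.3. Proof of Theorem 2

Over a finite extension $K$ of the function field of $Z$, the generic point is represented by a curve $(D,p_1,\dots,p_n)$. Choose a nonconstant map $h:D\to\mathbb P^1_K$. Let $B$ consist of $0$, $\infty$, the critical values of $h$, and the points $h(p_j)$. Enlarge $K$ so that all points of $B$ and $h^{-1}(B)$ are rational, and write $B=\{\infty,0,t_1,\dots,t_\delta\}$.

Spread out $h$ to a family of Hurwitz covers over a smooth affine variety $X$ with function field $K$. We may assume that the $t_j$ are regular, nonzero and distinct everywhere on $X$. Proposition 8 gives $\mathcal H$ and $\zeta$, with $\mathcal H_\zeta=X^\circ$ dense and open in $X$.

The set $B$ is contained in the branch set of $f_P$. Hence $f_P\sqcup h$ is a family of Hurwitz covers over $X^\circ$ with that branch set. Let $\widetilde{\mathcal H}$ be the Hurwitz correspondence of this type.

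The spaces $\widetilde{\mathcal H}$ and $\mathcal H$ are étale over the same moduli stack of branch points. So forgetting $h$ is étale, and $\widetilde{\mathcal H}_\zeta$ is smooth of dimension $\dim Z$. Our family is a section of $\widetilde{\mathcal H}_\zeta\to X^\circ$. Its image is open, hence dense in a connected component. The second source map restricts on this section to the moduli map of $D$, whose image is dense in $Z$. ∎

### 4.4. Proof of Theorem 3

By Lemma 5, the scheme is defined by equations $\varphi_j(P^2)=0$ for $1\le j\le p$, where the $\varphi_j$ are functionals on $\mathbb Q[z]_{\le 2e}$. Discard those that are zero.

The polynomials $(z-a)^{2e}$ span $\mathbb Q[z]_{\le2e}$, so $\varphi_j((z-a)^{2e})$ is a nonzero polynomial in $a$. Choose distinct integers $a_j$ with $\varphi_j((z-a_j)^{2e})\neq0$, and set
$$R_j=\sum_{l=0}^{2e}\frac{\varphi_j\big((z-a_j)^l\big)}{(z-a_j)^{l+1}},\qquad Q=\prod_j(z-a_j)^{2e+1}.$$
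Then $\varphi_j(F)=\operatorname{Res}_{a_j}FR_j\,dz$ for all $F\in\mathbb Q[z]_{\le2e}$. Moreover, $u_j=R_jQ$ is a polynomial that is nonzero at $a_j$.

Apply Lemma 6 with $d=2e$, and put $w=W/Q$. The finite poles of $w$ are the $a_j$, and its polar part at $a_j$ is $c_jR_j$. Therefore
$$\operatorname{Res}_{a_j}P^2w\,dz=c_j\varphi_j(P^2).$$
The residue at infinity is minus the sum of these. So our scheme is exactly the locus where $P^2w\,dz$ has no residues.

The zeros and poles of $w$ lie in $\mathbb Q(i)$. Choose a common denominator $t\in\mathbb Z_{>0}$. Replacing $w(z)$ by $w(z/t)$ and $P(z)$ by $t^eP(z/t)$ moves them into $\mathbb Z[i]$. The divisor of the new $w$ on the affine line is the required function $m$. ∎

## 5. The image of the tropical source map

### 5.1. Realizing a nested cone

A map of graphs gives a cone of $\mathcal H^{trop}$ only if its local Hurwitz numbers are nonzero. Deciding this is the Hurwitz existence problem; see [SWZ] for recent progress. We avoid it by giving the cover on each component.

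**Proposition 9.** *Let $C$ be a stable $n$-pointed curve of genus $g$ over $\overline{\mathbb Q}$, with set of nodes $E$. Let $\sigma\subset\mathbb R^E_{\ge0}$ be a nested cone with generators $w_1,\dots,w_r$, where $r\ge1$ and $\operatorname{supp}w_1=E$. There is an admissible cover $D\to T$ such that:*

1. *$T$ is a maximally degenerate rational curve with $r+3$ markings;*
2. *$D$, with $n$ suitable markings, stabilizes to $C$;*
3. *$src^{trop}$ maps the cone of this cover isomorphically onto $\sigma$.*

*Proof.* **The target.** Take copies $T_0,\dots,T_r$ of $\mathbb P^1$, and glue $\infty\in T_{j-1}$ to $0\in T_j$ for each $j$. Mark all remaining copies of $0,1,\infty$. There are $r+3$ of them. The dual graph is a path with vertices $0,\dots,r$. Write $t_j$ for the length of its $j$th edge.

**The vertices.** For each component $C_v$ of the normalization of $C$, choose a Belyi map $C_v\to T_0$ that sends all markings and all branches of nodes to $\infty$. For a node $\epsilon\in E$, let $c_\epsilon$ and $c'_\epsilon$ be the ramification indices at its two branches.

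**The edges.** Rescale $w_1$ so that all its entries exceed $2$. Fix $\epsilon\in E$. Since $\sigma$ is nested, the indices $j$ with $w_j(\epsilon)>0$ form an interval $1\le j\le\kappa$. Choose positive integers $u_j$ and $a_j$ with
$$\frac{2u_1}{a_1}=w_1(\epsilon)-\frac1{c_\epsilon}-\frac1{c'_\epsilon},\qquad\frac{2u_j}{a_j}=w_j(\epsilon)\quad(2\le j\le\kappa).$$

Replace the $j$th edge of the path by $2u_j$ parallel edges for $j\le\kappa$, and delete the rest of the path. The resulting multigraph is connected and has even valences. It therefore has an Eulerian circuit based at vertex $1$. Give weight $a_j$ to each crossing of the $j$th edge.

Add a first step from $0$ to $1$ of weight $c_\epsilon$, and a last step from $1$ to $0$ of weight $c'_\epsilon$. We obtain a weighted closed walk based at $0$ such that, for every $j$,
$$\sum_{\text{steps across edge }j}\frac1{\text{weight}}=w_j(\epsilon).\tag{4}$$

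We realize this walk by a chain of rational curves. Suppose that two consecutive steps, of weights $a$ and $a'$, meet at vertex $j$. We need a Belyi map to $T_j$ with points of indices $a$ and $a'$ over the corresponding nodes. Take
$$\int_0^zy^{a-1}(1-y)^{a'-1}dy\quad\text{if the two nodes differ},\qquad z^a(1-z)^{a'}\quad\text{if they agree}.$$
In both cases the points $z=0$ and $z=1$ have indices $a$ and $a'$. After scaling, each map is unramified outside $\{0,1,\infty\}$. Composing with a permutation of $\{0,1,\infty\}$ puts the two points over the required nodes.

Glue these curves in the order of the walk, and glue the ends of the chain to the two branches of $\epsilon$. Do this for every $\epsilon\in E$.

**The tails.** Some points over nodes of $T$ are still unglued. At such a point, of index $a$, attach a chain of copies of $z\mapsto z^a$, one over each component of $T$ on the other side of that node. Each copy has a single point over $0$ and a single point over $\infty$, so no new unglued points appear over nodes. The result is a connected admissible cover $D\to T$ of arithmetic genus $g$.

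Each marking of $C$ has received one of these tails. Mark the end of that tail, which lies over $\infty\in T_r$, and forget all other markings of $D$. Stabilizing contracts the tails and the chains and returns $C$.

By (4), the edge $\epsilon$ acquires length $\sum_jt_jw_j(\epsilon)$. So $src^{trop}$ is the map $(t_1,\dots,t_r)\mapsto\sum_jt_jw_j$. ∎

### 5.2. Proof of Theorem 4

For $r=0$ both statements follow from Belyi's theorem, so assume $r\geq1$.

(a) By Lemma 7 we may assume that $\sigma$ is nested. Contract the edges outside $\operatorname{supp}w_1$, and choose a stable curve over $\overline{\mathbb Q}$ with the resulting dual graph. Proposition 9 gives the required cone. It belongs to a Hurwitz space with $r+3$ branch points, which has dimension $r$.

(b) The vector of edge lengths of $\Gamma$ has positive entries and lies in a rational subspace of dimension $r$. This subspace meets the nonnegative orthant in an $r$-dimensional rational cone. By (a), $r+3$ branch points suffice.

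Conversely, a stable tree with $b$ legs has at most $b-3$ bounded edges. The edge lengths of the stabilized source are rational combinations of their lengths. Hence $r\le b-3$. ∎

## 6. Applications

### 6.1. Murphy's law

Proposition 8 realizes every singularity on a fiber of a source map, with no extra smooth factor. The marked points can be dropped.

**Corollary 10.** *Let $X$ be a complex scheme of finite type and let $x$ be a closed point. There are a smooth curve $C$ of some genus $g\ge2$, and a Hurwitz space over $\mathcal M_g$, whose fiber over $C$ contains a neighborhood of $x$ as an open and closed subscheme.*

*Proof.* Apply Proposition 8 with $N=2g+2\ge6$. Let $C$ be the double cover of $\mathbb P^1$ branched at the markings of $\zeta$.

Compose each cover in $\mathcal H$ with the double cover of its source branched at the $N$ markings, and keep the labels. The composites form a Hurwitz space over $\mathcal M_g$. Since the hyperelliptic quotient is unique, a point of its fiber over $C$ consists of an ordering of the Weierstrass points and a point of $\mathcal H$ over the resulting marked line. The fiber is thus a disjoint union indexed by orderings, and one of its pieces is $\mathcal H_\zeta$. ∎

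### 6.2. Projective models

The admissible cover compactification can be made to dominate any given model.

**Corollary 11.** *For every projective variety $Y$ over $k$ there is a fiber $\mathcal H_\zeta$ whose closure in $\overline{\mathcal H}$ admits a birational morphism onto $Y$.*

*Proof.* Embed $Y$ in $\mathbb P^{\delta-1}$, with $\delta\geq2$, using general coordinates. On a small affine open subset $X$, the embedding is $[t_1:\dots:t_\delta]$ for regular functions $t_j$ that are nonzero and distinct. Apply Proposition 8.

The labelled branch points $\infty,0,t_1,\dots,t_\delta$ define a morphism $\overline{\mathcal H}\to\overline{\mathcal M}_{0,\delta+2}$. Kapranov's morphism $\overline{\mathcal M}_{0,\delta+2}\to\mathbb P^{\delta-1}$ [Ka] sends this configuration to $[t_1:\dots:t_\delta]$. The composite restricts on $\mathcal H_\zeta$ to an open immersion into $Y$. ∎

### 6.3. The existence problem with a fixed source

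**Corollary 12.** *Deciding from $(m,e)$ whether $V(m,e)$ has a rational point is equivalent to Hilbert's tenth problem over $\mathbb Q$.*

*Proof.* The equations of $V(m,e)$ are explicit. Conversely, the proof of Theorem 3 is effective, because the polynomial $W$ of Lemma 6 can be found by enumeration. ∎
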